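\documentclass[12pt]{article}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Beta}{\mathrm{Beta}}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\pf}{\noindent{\bf Proof.} }

\begin{document}

\begin{center}
{\bf On predictive density estimation with superharmonic priors for spherically symmetric models with unknown scale}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\sc Summary}
\end{center}
\small
We study the estimation, under Kullback--Leibler loss, of the conditional density of $Y\in\R^d$ given $(X,U)\in\R^d\times\R^k$, when the joint density is
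$$\eta^{d+k/2}f\left(\eta(\|x-\theta\|^2+\|u\|^2+\|y-c\theta\|^2)\right)$$
with $\theta,\eta$ unknown. Fourdrinier, Marchand and Strawderman showed for $d\ge3$ that the Bayes predictive density for the harmonic prior dominates the minimum risk equivariant density $\hat q_0$ when $f$ is a scale mixture of normals. We prove this for every $f$. We then replace the harmonic prior by $\eta^{-1}\pi(\theta)$, with $\pi$ any non-constant superharmonic function. Dominance holds for all such $\pi$ and all $f$ in the usual design with $n\ge2$ observations, and for all $c>0$ when $d=3,4$. For $d\ge5$ it fails when $c$ is small, even under normality. We determine the critical value of $c$ asymptotically, both as $k/d\to\infty$ and as $d\to\infty$ with $k$ fixed.

\medskip\noindent
We also give explicit Student densities which dominate $\hat q_0$ for all $f$ and all $d,k\ge1$. This proves a conjecture of Boisbunon and Maruyama for dimensions one and two. The improvements require no moment conditions.

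\medskip\noindent
{\it AMS 2010 subject classifications:} 62C15, 62C20, 62F15, 31B05

\noindent{\it Keywords and phrases}: Bayes predictive densities; Dominance; Harmonic prior; Kullback--Leibler; Multivariate Student; Spherically symmetric; Superharmonic; Unknown scale.
\normalsize

\section{Introduction and preliminary results}

\noindent{\bf A.} For a normal model with known variance and $d\ge3$, there is a simple recipe for improving on the best equivariant predictive density. Komaki (2001) showed that the harmonic prior does so, and George, Liang and Xu (2006) showed that superharmonic priors in general do so. We ask how much of this survives when the scale is unknown and normality is weakened to spherical symmetry.

\medskip\noindent{\bf B.} We use the canonical model of Fourdrinier, Marchand and Strawderman (2018), hereafter FMS:
\begin{equation}\label{model}
X,U,Y\,|\,\theta,\eta\ \sim\ \eta^{d+k/2}f\left(\eta(\|x-\theta\|^2+\|u\|^2+\|y-c\theta\|^2)\right).
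\end{equation}
Here $x,y,\theta\in\R^d$, $u\in\R^k$, $\eta>0$, the constant $c>0$ is known, and $f(\|\cdot\|^2)$ is a density on $\R^{2d+k}$. Predicting one more $d$-dimensional observation from $n\ge2$ observations with the same mean corresponds to
\begin{equation}\label{iid}
c=n^{-1/2},\qquad k=(n-1)d .
\end{equation}
A predictive density $\hat q$ for the conditional density $q_{\theta,\eta}(\cdot|x,u)$ of $Y$ has Kullback--Leibler risk $\E\log\{q_{\theta,\eta}(Y|X,U)/\hat q(Y;X,U)\}$. Let $T_d(\nu,\xi,\sigma)$ denote the Student density proportional to $\sigma^{-d}\{1+\|y-\xi\|^2/(\nu\sigma^2)\}^{-(d+\nu)/2}$. For every $f$, the minimum risk equivariant density is
$$\hat q_0(\cdot\,;x,u)\sim T_d\left(k,\,cx,\,\sqrt{(1+c^2)\|u\|^2/k}\right).$$
It is Bayes for the prior $\eta^{-1}$, has constant risk, and is minimax (see FMS, and Liang and Barron, 2004, for the normal case).

\begin{definition}
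We say that $\hat q$ improves on $\hat q_0$ if, for every $(\theta,\eta)$, the expectation
$$\Delta(\theta,\eta)=\E\log\frac{\hat q(Y;X,U)}{\hat q_0(Y;X,U)}$$
converges absolutely and is strictly positive.
\end{definition}

\noindent The quantity $\Delta$ is the reduction in risk. So whenever $\hat q_0$ has finite risk, such a $\hat q$ has strictly smaller risk at every parameter point.

\medskip\noindent{\bf C.} In the normal case with $d\ge3$, Kato (2009) proved dominance for the harmonic prior $\eta^{-1}\|\theta\|^{2-d}$. Boisbunon and Maruyama (2014) extended this to a class of Gaussian mixture priors, and noted that the identity behind the superharmonic condition of George, Liang and Xu had no known analogue for unknown variance. For $d=1,2$, Maruyama and Strawderman (2012, Problem 2-2) asked whether $\hat q_0$ is inadmissible. Komaki (2006, 2007) obtained asymptotic improvements. Boisbunon and Maruyama proved inadmissibility in design (\ref{iid}) with $n=2$, and conjectured it for all $n$.

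Beyond normality, FMS have two results, both for $d\ge3$. Their Theorem 2.2 gives Student densities with a shrunken location which dominate $\hat q_0$ for all $f$ subject to moment conditions. Their Corollary 4.1 extends Kato's theorem to scale mixtures of normals.

\medskip\noindent{\bf D.} In {\bf Section 2} we obtain Student densities which improve on $\hat q_0$ for all $f$, without the moment conditions or the restriction $d\ge3$. {\bf Section 3} contains the tools for the Bayesian results of {\bf Section 4}. There, Theorem \ref{harmonic} extends Corollary 4.1 of FMS to every $f$. The main result, Theorem \ref{main}, shows that {\it every} non-constant superharmonic prior improves on $\hat q_0$ for {\it every} $f$, provided that $d\in\{3,4\}$, or $c\ge1$, or $k\ge2$ and
\begin{equation}\label{cond}
\log(1+c^2)\ \ge\ \frac{d(d-4)}{4(k-1)(k+d-1)}\,.
\end{equation}
This covers design (\ref{iid}) for all $n\ge2$ and $d\ge3$, which to our knowledge is new even in the normal case. Theorem \ref{counter} shows that a lower bound on $c$ is necessary when $d\ge5$, and that both $c\ge1$ and (\ref{cond}) are asymptotically sharp.

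\medskip\noindent{\bf E.} Throughout, we set $m=d+k$, $a=d/2-1$, $v=1/(1+c^2)$ and
$$S=\|U\|^2,\qquad W=v(X+cY),\qquad V=\sqrt v\,(cX-Y),\qquad T=S+\|V\|^2 .$$
Then $X=W+\sqrt{1-v}\,V$, and $((W-\theta)/\sqrt v,V,U)$ is an orthogonal transform of $(X-\theta,Y-c\theta,U)$. Hence, for every $f$,
\begin{equation}\label{unif}
\hbox{given $(W,T)$, the vector $(V,U)/\sqrt T$ is uniform on the unit sphere of $\R^m$.}
\end{equation}
For real $0<i<j$, let $B_{i,j}$ denote a $\Beta(i/2,(j-i)/2)$ variable, and put $B_{j,j}=1$. We write $Z$ for a $N_d(0,I_d)$ vector and $D_j$ for a $\Beta(j/2,j/2)$ variable. Auxiliary variables appearing in one expression are independent unless stated otherwise. We use the standard identities $B_{i,j}B_{j,l}\eqd B_{i,l}$ and $B_{i,j}\chi^2_j\eqd\chi^2_i$. By (\ref{unif}), $B=S/T$ is distributed as $B_{k,m}$.

\section{Results for Student predictive densities in all dimensions}

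As in Stein's (1964) treatment of a normal variance, we shrink the scale when $X$ is small relative to $U$. The particular form of shrinkage below makes the conditional gain given $(W,T)$ positive.

\begin{theorem}\label{student}
Consider model (\ref{model}) with $d,k\ge1$ and $c>0$. Let
$$\varphi=\left(1+\frac{(1+c^2)\|x\|^2}{c^2\|u\|^2}\right)^{-1/2},\qquad 0<\epsilon\le\frac{2\{4m(d-1)+k\}}{d\,(4m^2-1)}\,.$$
Then $\hat q\sim T_d\left(k,\,cx,\,\sqrt{\frac{(1+c^2)\|u\|^2}{k(1+\epsilon\varphi)}}\right)$ improves on $\hat q_0$ simultaneously for all $f$.
\end{theorem}

\pf We have $\hat q/\hat q_0=(1+\epsilon\varphi)^{d/2}\{1+\epsilon\varphi(1-B)\}^{-m/2}$, whose logarithm is bounded. Since $0<\varphi\le1$ and $t-t^2/2<\log(1+t)\le t$ for $t>0$,
$$2\log(\hat q/\hat q_0)>\epsilon\varphi\,(mB-k-d\epsilon/2).$$
It therefore suffices to show that
\begin{equation}\label{goal}
m\,\frac{\E(B\varphi\,|\,W,T)}{\E(\varphi\,|\,W,T)}-k\ \ge\ \frac{4m(d-1)+k}{4m^2-1}\,.
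\end{equation}
With $\tilde W=W/\sqrt{1-v}$, we have $\varphi^2=S/(S+\|\tilde W+V\|^2)=TB/(T+\|\tilde W\|^2+2\tilde W'V)$. Given $(W,T)$, the variable $\varphi$ is thus proportional to $B^{1/2}(1-\gamma\xi)^{-1/2}$. Here $\gamma=2\sqrt T\|\tilde W\|/(T+\|\tilde W\|^2)\in[0,1]$, and $\xi$ is the coordinate of $V/\sqrt T$ in the direction $-\tilde W$. Denote the ratio of expectations in (\ref{goal}) by $r(\gamma)$.

Since $(B,\xi)\eqd(B,-\xi)$, we may replace $(1-\gamma\xi)^{-1/2}$ by its even part $\sum_{i\ge0}\alpha_i\gamma^{2i}\xi^{2i}$, where $\alpha_i>0$. Also $\xi^2/(1-B)$ is independent of $B$, so that
$$\frac{\E(B^{3/2}\xi^{2i})}{\E(B^{1/2}\xi^{2i})}=\frac{k+1}{m+1+2i}\,.$$
Hence $r(\gamma)$ is the mean of a decreasing sequence under weights proportional to $\alpha_i\gamma^{2i}\E(B^{1/2}\xi^{2i})$. These weights have monotone likelihood ratio in $\gamma$, and so $r(\gamma)\ge r(1)$.

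To compute $r(1)$, write $B=(1-\xi^2)B'$, where $B'\eqd B_{k,m-1}$ is independent of $(1+\xi)/2\eqd D_{m-1}$. For $\gamma=1$, $\varphi$ is proportional to $\{B'(1+\xi)\}^{1/2}$. Under this weight, $B'$ has mean $(k+1)/m$, and $(1+\xi)/2$ is independently $\Beta(m/2,(m-1)/2)$. Therefore
$$r(1)=\frac{k+1}{m}\cdot\frac{4m(m-1)}{4m^2-1}\,,$$
and $m\,r(1)-k$ equals the right side of (\ref{goal}). \qed

\medskip
Taking $f$ normal in design (\ref{iid}) proves the conjecture of Boisbunon and Maruyama (2014). We do not claim that these densities are Bayes.

\section{Bayesian representations and monotonicity results}

From now on $d\ge3$. By a {\it superharmonic prior} we mean $\eta^{-1}\pi(\theta)$, where $\pi$ is a positive, non-constant superharmonic function on $\R^d$. Its Bayes predictive density is denoted $\hat q_\pi$. We need three classical facts (see Armitage and Gardiner, 2001).
\begin{enumerate}
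\item[{\bf (i)}] (Riesz) We have $\pi(\theta)=\pi_\infty+\int\|\theta-z\|^{2-d}\mu(dz)$, where $\pi_\infty\ge0$ and $\mu\ne0$ is a measure with $\int(1+\|z\|)^{2-d}\mu(dz)<\infty$.
\item[{\bf (ii)}] (Newton) The mean of $\|\cdot-z\|^{2-d}$ over the sphere with centre $x$ and radius $r$ is $\min(\|x-z\|^{2-d},r^{2-d})$.
\item[{\bf (iii)}] The Poisson integral of a subharmonic function over the boundary of a ball, evaluated at a fixed interior point, does not decrease when the ball is replaced by a larger one containing it.
\end{enumerate}

\subsection{On a representation of the reduction in risk}

For real $j>0$, let $\tau_j=Z/\sqrt{\chi_j^2}$. For $x\in\R^d$ and $s>0$, define
\begin{equation}\label{M}
M_j(x,s)=\E\,\pi(x+\sqrt s\,\tau_j)\ \propto\int\frac{s^{j/2}\,\pi(t)\,dt}{(\|x-t\|^2+s)^{(d+j)/2}}\,,\qquad H_j=-s\,\partial_sM_j .
\end{equation}

\begin{lemma}\label{kernel}
The functions $M_j$ and $H_j$ are finite, smooth in $(x,s)$ and continuous in $(j,x,s)$. Moreover:
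\begin{enumerate}
\item[{\bf (a)}] $0<H_j\le aM_j$ and, for a constant $C_j>0$,
\begin{equation}\label{H}
H_j(x,s)=C_j\int\frac{s^{j/2}}{(\|x-z\|^2+s)^{a+j/2}}\,\mu(dz);
\end{equation}
\item[{\bf (b)}] $M_i(x,s)=\E M_j(x,s/B_{i,j})$ for $i<j$, and $\|\nabla_x\log M_j\|\le(d+j)/(2\sqrt s)$;
\item[{\bf (c)}] $\nabla_x^2M_j+4s\,\partial_s^2M_j+(4-2j)\,\partial_sM_j=0$;
\item[{\bf (d)}] for $\kappa>0$ and $z_0\in\R^d$, the function $x\mapsto M_j(x,\kappa\|x-z_0\|^2)$ extends across $z_0$ to a positive superharmonic function on $\R^d$.
\end{enumerate}
\end{lemma}

\pf By {\bf (i)} and {\bf (ii)},
\begin{equation}\label{newton}
M_j(x,s)=\pi_\infty+\int\E\min\left\{\|x-z\|^{-2a},\,(s\|\tau_j\|^2)^{-a}\right\}\mu(dz).
\end{equation}
This is finite for every $j>0$ because $\E\|\tau_j\|^{-2a}<\infty$. The regularity claims then follow from the integral in (\ref{M}) by dominated convergence. Differentiating (\ref{newton}) gives
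$$H_j(x,s)=a\int\E\left[(s\|\tau_j\|^2)^{-a}\,;\ s\|\tau_j\|^2>\|x-z\|^2\right]\mu(dz).$$
Since $\|\tau_j\|^2$ has density proportional to $t^a(1+t)^{-(d+j)/2}$, this yields {\bf (a)}. The identity in {\bf (b)} follows from $\chi_i^2\eqd B_{i,j}\chi_j^2$. The gradient bound and {\bf (c)} hold for the kernel in (\ref{M}) by direct differentiation, and hence for $M_j$. For {\bf (d)}, put $s=\kappa\|x-z_0\|^2$ in (\ref{newton}). The integrand becomes a minimum of two superharmonic functions of $x$, and the integral is finite for $x\ne z_0$. \qed

\medskip
We now condition on the radius $R$, where $R^2=\|X-\theta\|^2+\|U\|^2+\|Y-c\theta\|^2$. This is the usual device for spherical laws (see Fourdrinier, Strawderman and Wells, 2018). Fix $\theta$. Under $\E_\rho$, let $X-\theta$ consist of $d$ coordinates of a uniform point on the sphere of squared radius $\rho$ in $\R^{d+m}$. Put $S_m=\rho-\|X-\theta\|^2$ and $S_j=B_{j,m}S_m$. Then $X$ has density proportional to $(\rho-\|x-\theta\|^2)_+^{m/2-1}$. For $0<j<m$, the pair $(X,S_j)$ has density proportional to
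\begin{equation}\label{dens}
s^{j/2-1}\,(\rho-\|x-\theta\|^2-s)_+^{(m-j)/2-1},
\end{equation}
where $t_+^p$ means $0$ for $t\le0$. Define
$$\Psi(j,\rho)=\E_\rho\log M_j(X,S_j),\qquad 0<j\le m,\quad\rho>0 .$$
By Lemma \ref{kernel}(a), $|\log M_j(x,s)|\le C+a|\log s|$ locally uniformly in $(j,x)$. So $\Psi$ is finite and continuous.

The first formula below is a version of the ratio formulas of George, Liang and Xu (2006) and Boisbunon and Maruyama (2014). That $\hat q_\pi$ is free of $f$ is Theorem 3.3 of FMS.

\begin{lemma}\label{risk}
For every $f$, we have $\hat q_\pi/\hat q_0=M_m(W,vT)/M_k(X,S)$. The logarithm of this ratio is integrable, and
\begin{equation}\label{Delta}
\Delta(\theta,\eta)=\E\left\{\Psi(m,vR^2)-\Psi(k,R^2)\right\}.
\end{equation}
\end{lemma}

\pf Integrating (\ref{model}) against $d\eta/\eta$ gives a constant multiple of $(T+\|\theta-W\|^2/v)^{-(d+m)/2}$. Integrating also over $y$ gives a constant multiple of $(S+\|\theta-X\|^2)^{-(d+k)/2}$. The Bayes predictive density is the ratio of the $\pi$-integrals of these two functions (Aitchison, 1975). Dividing by the same ratio for $\pi\equiv1$ proves the first claim.

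Next, pass from $M_m(W,vT)$ through $M_m(W,T)$, $M_m(X,T)$ and $M_m(X,S)$ to $M_k(X,S)$. By Lemma \ref{kernel}(a,b) and $\|X-W\|\le\sqrt T$, the four changes in the logarithm are bounded in absolute value by
$$a\log(1/v),\qquad (d+m)/2,\qquad a\log(1/B),\qquad -\log\E B_{k,m}^a .$$
This proves integrability. Finally, given $R^2=\rho$, the pair $(X,S)$ has the law of $(X,S_k)$ under $\E_\rho$, while $(W,vT)$ has the law of $(X,S_m)$ under $\E_{v\rho}$. \qed

\subsection{On the derivatives of $\Psi$}

Formula (\ref{Delta}) separates two effects of the future observation: it reduces the radius, and it adds $d$ residual degrees of freedom. George, Liang and Xu (2006) treat the first effect by differentiation, and Boisbunon and Maruyama (2014) suggested differentiating in the sample size. We differentiate in both arguments. For $\lambda>1$, set
$$I^+(\lambda)=\E_\rho\frac{H_j(X,\lambda S_j)}{M_j(X,S_j)}\,,\qquad I^-(\lambda)=\E_\rho\frac{H_j(X,S_j/\lambda)}{M_j(X,S_j/\lambda)}\,,\qquad w_j(\lambda)=\frac12\int_0^1\frac{b^{j/2-1}}{\lambda-b}\,db .$$
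Both $I^+$ and $I^-$ take values in $(0,a]$ and are continuous in $(j,\rho)$. The function $w_j$ is decreasing, and $\lambda^{-j/2}w_j(\lambda)$ is integrable on $(1,\infty)$.

\begin{lemma}\label{deriv}
The following partial derivatives exist and are continuous in $(j,\rho)$.
\begin{enumerate}
\item[{\bf (a)}] For $0<j<m$, \ $\displaystyle\partial_j\Psi=\int_1^\infty\lambda^{-j/2}w_j(\lambda)\{I^+(\lambda)-I^-(\lambda)\}\,d\lambda$.
\item[{\bf (b)}] For $2<j\le m$, \ $\displaystyle-\rho\,\partial_\rho\Psi\ge(j-1)\int_1^\infty\lambda^{-j/2}I^-(\lambda)\,d\lambda>0$.
\end{enumerate}
\end{lemma}

\pf {\bf (a)} For $0<\delta<j/2$, write $B_\delta=B_{j-\delta,j}$ and $p_\delta(\lambda)=\Prob(B_\delta<1/\lambda)$. From the beta density, as $\delta\to0$,
$$\frac{p_\delta(\lambda)}{\delta}\ \to\ \frac12\int_0^{1/\lambda}\frac{b^{j/2-1}}{1-b}\,db=\lambda^{1-j/2}w_j(\lambda).$$
The convergence is dominated by a multiple of $\int_0^{1/\lambda}b^{j/4-1}(1-b)^{-1}db$, which is integrable against $d\lambda/\lambda$. Since $(X,S_{j-\delta})\eqd(X,B_\delta S_j)$,
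$$\Psi(j,\rho)-\Psi(j-\delta,\rho)=\E_\rho\log\frac{M_j(X,B_\delta S_j)}{M_{j-\delta}(X,B_\delta S_j)}-\E_\rho\log\frac{M_j(X,B_\delta S_j)}{M_j(X,S_j)}\,.$$
The second expectation equals $\int_1^\infty p_\delta(\lambda)I^-(\lambda)\,d\lambda/\lambda$. For the first, Lemma \ref{kernel}(b) gives
$$1-\frac{M_{j-\delta}(x,s)}{M_j(x,s)}=\int_1^\infty p_\delta(\lambda)\frac{H_j(x,\lambda s)}{M_j(x,s)}\,\frac{d\lambda}{\lambda}\,,$$
which is $O(\delta)$ uniformly in $(x,s)$. So $\log(M_j/M_{j-\delta})$ equals this expression up to a uniform $O(\delta^2)$. As $B_\delta\to1$ in probability, dominated convergence shows that the stated integral is the left derivative in $j$. It is continuous, as is $\Psi$, so it is the derivative.

{\bf (b)} Let $g=\log M_j$. By scaling,
$$\rho\,\partial_\rho\Psi=\E_\rho\left\{\tfrac12(X-\theta)'\nabla_xg+S_j\,\partial_sg\right\}.$$
The integrand is $O(1+S_j^{-1/2})$ by Lemma \ref{kernel}, which justifies the differentiation and gives continuity. Condition on $\rho'=\|X-\theta\|^2+S_j$. Then $S_j=t(X)$ with $t(x)=\rho'-\|x-\theta\|^2$, and $X$ has density proportional to $t(x)_+^{j/2-1}$.

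Consider the vector field $F=(s^{j/2-1}\nabla_xg,\ 4s^{j/2}\partial_sg)$. By Lemma \ref{kernel}(c),
$$\mathrm{div}\,F\ \le\ s^{j/2-1}\,\frac{\nabla_x^2M_j+4s\,\partial_s^2M_j+2j\,\partial_sM_j}{M_j}\ =\ -4(j-1)\,s^{j/2-2}\,\frac{H_j}{M_j}\,.$$
Apply the divergence theorem on $\{\varepsilon<s<t(x)\}$. The outward flux through $s=\varepsilon$ is non-negative, because $\partial_sg\le0$. Letting $\varepsilon\to0$ gives
$$\int_{t>0}t^{j/2-1}\left\{2(x-\theta)'\nabla_xg+4t\,\partial_sg\right\}\Big|_{s=t}dx\ \le\ -4(j-1)\int_{t>0}\int_0^{t}s^{j/2-2}\frac{H_j}{M_j}\,ds\,dx .$$
Substitute $s=t/\lambda$ on the right, normalize, and average over $\rho'$. \qed

\subsection{On a monotonicity property of nested spheres}

In the normal case, comparisons of this kind usually rest on Poisson mixtures of beta laws. The next lemma takes their place for general $f$. Let
$$\Omega=\{x:\|x-\theta\|^2<\rho\},\qquad A(x)=\rho-\|\theta\|^2+2\theta'x ,$$
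so that $\rho-\|x-\theta\|^2=A(x)-\|x\|^2$. On $\Omega$ we have $A>0$ and $\|x\|^2/A<1$.

\begin{lemma}\label{spheres}
Suppose $\rho\ne\|\theta\|^2$, and let $g\ge0$ be bounded and subharmonic on $\Omega$. Then there is a bounded non-decreasing function $L\ge0$ on $(0,1)$ such that, for all measurable $h\ge0$,
$$\int_\Omega h\left(\frac{\|x\|^2}{A(x)}\right)\frac{g(x)}{A(x)^{1+d/2}}\,dx=\int_0^1h(t)\,t^a\,L(t)\,dt .$$
\end{lemma}

\pf Let $A_0=A(0)\ne0$. Put $t_0=0$ if $A_0>0$, and $t_0=-A_0/\|\theta\|^2$ otherwise, and let $o=t_0\theta$. In both cases,
$$\|x-o\|^2=\|x\|^2-t_0A(x),\qquad A(o)=|A_0| .$$
For $0<t<1$, the set $\Omega_t=\{\|x\|^2<tA(x)\}$ is empty if $t\le t_0$. For $t>t_0$ it is a ball with centre $t\theta$ and some radius $r_t$. These balls contain $o$ and increase with $t$, and their closures lie in $\Omega$.

On $\partial\Omega_t$, the gradient of $\|x\|^2/A$ has norm $2r_t/A$. By the co-area formula, the claimed identity holds with
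$$t^aL(t)=\int_{\partial\Omega_t}\frac{g}{2r_tA^{d/2}}\,d\sigma .$$
Now $r_t^2-\|o-t\theta\|^2=(t-t_0)|A_0|$, and $\|x-o\|^2=(t-t_0)A(x)$ on $\partial\Omega_t$. With $\sigma_d$ the area of the unit sphere, the Poisson kernel of $\Omega_t$ at $o$ is therefore
$$P_t(x)=\frac{r_t^2-\|o-t\theta\|^2}{\sigma_d\,r_t\,\|x-o\|^d}=\frac{|A_0|}{\sigma_d\,r_t\,(t-t_0)^a\,A(x)^{d/2}}\,.$$
Hence $L(t)=0$ for $t\le t_0$, and for $t>t_0$,
$$L(t)=\frac{\sigma_d}{2|A_0|}\left(1-\frac{t_0}{t}\right)^a\int_{\partial\Omega_t}g\,P_t\,d\sigma .$$
This is bounded, and it is non-decreasing by {\bf (iii)}. \qed

\section{Bayesian dominance results for spherically symmetric models}

\subsection{The harmonic prior}

The incomplete beta representation used below, and the split into two comparisons, go back to Kato (2009). Lemma \ref{spheres} and a rearrangement argument free the comparison from normality.

\begin{theorem}\label{harmonic}
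Consider model (\ref{model}) with $d\ge3$, $k\ge1$ and $c>0$. The Bayes predictive density for the prior $\eta^{-1}\|\theta\|^{2-d}$ improves on $\hat q_0$ simultaneously for all $f$.
\end{theorem}

\pf By Lemma \ref{deriv}(b), $\Psi(m,v\rho)>\Psi(m,\rho)$. In view of (\ref{Delta}), it suffices to show that $\Psi(m,\rho)\ge\Psi(k,\rho)$ for $\rho\ne\|\theta\|^2$.

Here $\mu$ is the unit mass at $0$ and $\pi_\infty=0$. By (\ref{newton}), $M_j(x,s)=\|x\|^{-2a}F_j(\|x\|^2/s)$ for a distribution function $F_j$. By (\ref{H}), $F_j'(q)\propto q^{a-1}(1+q)^{-a-j/2}$, so $F_j$ is the distribution function of $\chi^2_{d-2}/\chi_j^2$. With $Q=\|X\|^2/S_m$,
$$\Psi(m,\rho)-\Psi(k,\rho)=\E_\rho(\log\xi_1-\log\xi_0),\qquad\xi_1=F_m(Q),\quad\xi_0=F_k(Q/B_{k,m}).$$
Let $\E_*$ refer to the law under which $Q$ has distribution function $F_m$, with $B_{k,m}$ still independent of $Q$. Under this law, $Q/(1+Q)$ is $\Beta(a,m/2)$, and both $\xi_0$ and $\xi_1$ are uniform on $(0,1)$.

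Under $\E_\rho$, we have $Q/(1+Q)=\|X\|^2/A(X)$, and $X$ has density proportional to $(1-\|x\|^2/A)^{m/2-1}A^{m/2-1}$ on $\Omega$. Apply Lemma \ref{spheres} to the convex function $g=A^{(m+d)/2}$. It shows that $Q/(1+Q)$ has density proportional to $t^a(1-t)^{m/2-1}L(t)$. The ratio of this density to the $\Beta(a,m/2)$ density is proportional to $tL(t)$. Consequently
$$\Psi(m,\rho)-\Psi(k,\rho)=\E_*\{h(\xi_1)(\log\xi_1-\log\xi_0)\}$$
for a bounded non-decreasing $h\ge0$.

Among events of probability $1-t$, the integral of $\log\xi_0$ is largest on $\{\xi_0>t\}$. Hence
$$\E_*(\log\xi_0\,;\,\xi_1>t)\le\int_t^1\log u\,du=\E_*(\log\xi_1\,;\,\xi_1>t).$$
As $h$ is almost everywhere a mixture of indicators of intervals $(t,1)$, the result follows. \qed

\subsection{General superharmonic priors}

\begin{theorem}\label{main}
Consider model (\ref{model}) with $d\ge3$, and suppose that one of the following holds:
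\begin{enumerate}
\item[{\bf (a)}] $d=3$ or $d=4$;
\item[{\bf (b)}] $d\ge5$, $k\ge2$ and $\displaystyle\log(1+c^2)\ge\frac{d(d-4)}{4(k-1)(k+d-1)}$;
\item[{\bf (c)}] $c\ge1$.
\end{enumerate}
Then, for every superharmonic prior, $\hat q_\pi$ improves on $\hat q_0$ simultaneously for all $f$.
\end{theorem}

\noindent{\bf Proof of (a) and (b).} In case {\bf (a)}, let $0<j<m$ and $\gamma_j=0$. In case {\bf (b)}, let $2<j<m$ and
$$\gamma_j=\frac{(a-1)(j+2)}{2j(j+1)}\,.$$
The core of the proof is the inequality
\begin{equation}\label{key}
\int_1^\infty\lambda^{-j/2}\left\{w_j(\lambda)I^+(\lambda)-(w_j(\lambda)-\gamma_j)I^-(\lambda)\right\}d\lambda\ \ge\ 0 .
\end{equation}

\noindent{\it Step 1: reduction to one pole.} Insert (\ref{H}) in the numerators of $I^\pm$, leaving the denominators $M_j$ unchanged. This gives $I^\pm=\int I_z^\pm\,\mu(dz)$. All terms in (\ref{key}) converge absolutely, so it suffices to prove (\ref{key}) for $I_z^\pm$, for $\mu$-almost every $z$. Only countably many spheres centred at $\theta$ have positive $\mu$-measure, and the left side of (\ref{key}) is continuous in $\rho$. We may therefore assume $\|z-\theta\|^2\ne\rho$. Translating $\theta$ and $\pi$, we take $z=0$.

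\medskip\noindent{\it Step 2: a monotone function on each cone.} Put $p=(m-j)/2-1>-1$. For $\kappa>0$ and $0<t\le1$, define
$$\ell_\kappa(t)=t^{-1-j/2}\int_\Omega\frac{\|x\|^{j-2a}\,(A(x)-\|x\|^2/t)_+^{p}}{M_j(x,\kappa\|x\|^2)}\,dx .$$
We claim that $\ell_\kappa$ is bounded and non-decreasing.

The function $N(x)=M_j(x,\kappa\|x\|^2)$ is positive and superharmonic by Lemma \ref{kernel}(d), and $G=A^{(m+2)/4}$ is convex on $\Omega$. So $g=G^2/N$ is bounded and upper semicontinuous on $\Omega$. Let bars denote means over a small sphere centred at $x$. The Cauchy--Schwarz inequality gives
$$G(x)^2\le(\bar G)^2\le\bar g\,\bar N\le\bar g\,N(x),$$
so $g$ is subharmonic. With $y=\|x\|^2/A$, the integrand defining $\ell_\kappa$ equals $y^{j/2-a}(1-y/t)_+^p\,g\,A^{-1-d/2}$. Lemma \ref{spheres} now gives
$$\ell_\kappa(t)=\int_0^1b^{j/2}(1-b)^pL(tb)\,db ,$$
which proves the claim.

\medskip\noindent{\it Step 3: comparison on the same cone.} Write out $I_0^\pm$ using the density (\ref{dens}). Substitute $s=\kappa\|x\|^2$ in $I_0^+$, and $s=\lambda\kappa\|x\|^2$ in $I_0^-$. In both cases the denominator becomes $M_j(x,\kappa\|x\|^2)$. With a common constant $C>0$, we get
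\begin{align*}
I_0^+(\lambda)&=C\lambda^{j/2}\int_0^\infty\frac{\kappa^{j-1}}{(1+\lambda\kappa)^{a+j/2}(1+\kappa)^{1+j/2}}\ \ell_\kappa\Big(\frac1{1+\kappa}\Big)\,d\kappa ,\\
I_0^-(\lambda)&=C\lambda^{j/2}\int_0^\infty\frac{\kappa^{j-1}}{(1+\kappa)^{a+j/2}(1+\lambda\kappa)^{1+j/2}}\ \ell_\kappa\Big(\frac1{1+\lambda\kappa}\Big)\,d\kappa .
\end{align*}
For fixed $\kappa$, change from $\lambda$ to $u=(1+\kappa)/(1+\lambda\kappa)\in(0,1)$, and note that $\lambda\ge1/u$. The left side of (\ref{key}) for $I_0^\pm$ becomes $C\int_0^\infty\kappa^{j-2}(1+\kappa)^{-a-j}J_\kappa\,d\kappa$. Here, with $\ell(u)=\ell_\kappa(u/(1+\kappa))$,
\begin{align}
J_\kappa&=\int_0^1u^{j/2-1}\left\{w_j(\lambda)\,u^{a-1}\ell(1)-(w_j(\lambda)-\gamma_j)\,\ell(u)\right\}du\nonumber\\
&\ge\int_0^1u^{j/2-1}\ell(u)\left\{\gamma_j-w_j(\lambda)(1-u^{a-1})\right\}du .\label{J}
\end{align}
In case {\bf (a)} we have $a\le1$, and so $J_\kappa\ge0$.

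In case {\bf (b)}, let $\beta,\beta'$ be independent $\Beta(j/2,1)$ variables. Since $w_j(\lambda)\le w_j(1/u)$ and $1-u^{a-1}\le(a-1)(1/u-1)$,
$$w_j(\lambda)(1-u^{a-1})\le K(u),\qquad\hbox{where }\ K(u)=\frac{a-1}{j}\,\E\frac{1-u}{1-u\beta}\,.$$
The function $K$ is decreasing. By symmetry in $\beta,\beta'$,
$$\E\frac{1-\beta'}{1-\beta\beta'}=\frac12+\frac12\,\E\frac{(1-\beta)(1-\beta')}{1-\beta\beta'}\le\frac12+\frac12\,\E\min(1-\beta,1-\beta')=\frac{j+2}{2(j+1)}\,.$$
Thus $\E K(\beta')\le\gamma_j$. As $\ell$ is non-decreasing, Chebyshev's covariance inequality gives $\E\{\ell(\beta')K(\beta')\}\le\gamma_j\,\E\ell(\beta')$. By (\ref{J}), $J_\kappa\ge0$, and (\ref{key}) is proved.

\medskip\noindent{\it Step 4: integration along a path.} Fix $\rho$, and set
$$\rho_j=\rho\exp\left\{-\int_k^j\frac{\gamma_i}{i-1}\,di\right\},\qquad k\le j\le m ,$$
with $\rho_j=\rho$ in case {\bf (a)}. By Lemma \ref{deriv} and (\ref{key}), $j\mapsto\Psi(j,\rho_j)$ has a non-negative derivative on $(k,m)$. Hence $\Psi(m,\rho_m)\ge\Psi(k,\rho)$. In case {\bf (b)}, since $(i+2)(i-1)<i(i+1)$,
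$$\int_k^m\frac{\gamma_i}{i-1}\,di<\int_k^m\frac{a-1}{2(i-1)^2}\,di=\frac{d(d-4)}{4(k-1)(m-1)}\le\log(1+c^2).$$
So $v\rho<\rho_m$ in both cases. Lemma \ref{deriv}(b) gives $\Psi(m,v\rho)>\Psi(k,\rho)$, and (\ref{Delta}) concludes the proof.

\medskip\noindent{\bf Proof of (c).} We apply Jensen's inequality conditionally on the statistics of the combined sample; Li and Komaki (2026) use the same device in gamma models. By Lemma \ref{risk}, it suffices to show that
\begin{equation}\label{jensen}
\E\{M_k(X,S)\,|\,W,T\}<M_m(W,vT).
\end{equation}
By (\ref{unif}), the two sides are $\E\,\pi(W+\sqrt{vT}\,\zeta)$ and $\E\,\pi(W+\sqrt{vT}\,\tau_m)$, with $(W,T)$ held fixed. Here
$$\zeta=cV_0+\sqrt{1+c^2}\,\|U_0\|\,\tau_k ,$$
and $(V_0,U_0)$ is uniform on the unit sphere of $\R^d\times\R^k$. Both $\zeta$ and $\tau_m$ are spherically symmetric. By {\bf (i)} and {\bf (ii)}, the mean of $\pi$ over spheres centred at $W$ is a non-increasing, non-constant function of the radius. So (\ref{jensen}) holds if
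\begin{equation}\label{stoch}
\Prob(\|\zeta\|^2\le y)<\Prob(\|\tau_m\|^2\le y)\qquad\hbox{for all }y>0 .
\end{equation}

Let $\Gamma$ be a $d\times k$ matrix of independent standard normal variables. Given $(V_0,U_0)$, we have $\|U_0\|Z\eqd\Gamma U_0$. Therefore $\zeta\eqd\Lambda(V_0',U_0')'$, where $\Lambda$ is the $d\times m$ matrix $[\,cI_d,\ \{(1+c^2)/\chi_k^2\}^{1/2}\Gamma\,]$. Rotation invariance, given $\Lambda$, yields $\zeta\eqd(\Lambda\Lambda')^{1/2}V_0$. Since $\|\Gamma'V_0\|^2/\|V_0\|^2$ is a $\chi_k^2$ variable independent of $V_0$, and $\|V_0\|^2\eqd B_{d,m}$,
$$\|\zeta\|^2\eqd B_{d,m}\left(\frac{1+c^2}{D_k}-1\right),\qquad\hbox{while}\qquad\|\tau_m\|^2\eqd B_{d,m}\left(\frac1{D_m}-1\right).$$
As $1+c^2\ge2$, (\ref{stoch}) follows once we show that $\Prob(D_k\le t)>\Prob(D_m\le t/2)$ for $0<t<2$.

Both variables have median $1/2$, and the ratio of the density of $D_m$ to that of $D_k$ increases on $(0,1/2)$. For $t\le1/2$ this gives $\Prob(D_k\le t)\ge\Prob(D_m\le t)>\Prob(D_m\le t/2)$. For $1/2<t\le1$, we have $\Prob(D_k\le t)>1/2\ge\Prob(D_m\le t/2)$. The case $1<t<2$ is immediate. \qed

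\begin{corollary}\label{coriid}
In design (\ref{iid}), with any $n\ge2$ and $d\ge3$, the Bayes predictive density for every superharmonic prior improves on $\hat q_0$ simultaneously for all $f$.
\end{corollary}

\pf For $d\le4$, use part {\bf (a)}. For $d\ge5$, we have $k\ge d$, so
$$\frac{d(d-4)}{4(k-1)(m-1)}\le\frac{d}{4(nd-1)}\le\frac1{2n}\le\log\left(1+\frac1n\right),$$
and part {\bf (b)} applies. \qed

\medskip
No symmetry is required of $\pi$. Examples include $(b+\|\theta\|^2)^{-\nu}$ with $b\ge0$ and $0<\nu\le d/2-1$, and the priors $\|P\theta\|^{2-r}$, with $P$ an orthogonal projection of rank $r\ge3$. Finite positive combinations of translates of these also qualify, and give multiple shrinkage.

\subsection{On the necessity of a condition on $c$}

It is natural to expect that Theorem \ref{main} holds with no hypothesis at all, as it does for known variance. This is false in every dimension $d\ge5$.

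\begin{theorem}\label{counter}
Consider model (\ref{model}) with $f$ normal.
\begin{enumerate}
\item[{\bf (a)}] Let $d\ge5$, $\pi(\theta)=1+\|\theta\|^{2-d}$, and
$$\log(1+c^2)\le\frac{d(d-4)}{(2k+d)(2k+3d)}\,.$$
Then $\Delta(0,\eta)<0$ for all sufficiently small $\eta$.
\item[{\bf (b)}] Fix $k\ge1$ and $c<1$. For all sufficiently large $d$, there is a superharmonic prior with $\Delta(0,1)<0$.
\end{enumerate}
\end{theorem}

\pf Standardize $f$ so that the variance is $1/\eta$. For a superharmonic $\psi\ge0$, let $G_1=M_m(W,vT)$ and $G_0=M_k(X,S)$ be computed from $\psi$, at $\theta=0$ and $\eta=1$. Adding independent normal vectors gives
$$\E G_1=\E\,\psi\big(Z\sqrt{v/D_m}\big),\qquad\E G_0=\E\,\psi\big(Z/\sqrt{D_k}\big).$$
When these are finite, dominated convergence shows that the prior $1+\varepsilon\psi$ satisfies
\begin{equation}\label{linear}
\Delta(0,1)=\E\log\frac{1+\varepsilon G_1}{1+\varepsilon G_0}=\varepsilon\,(\E G_1-\E G_0)+o(\varepsilon),\qquad\varepsilon\to0 .
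\end{equation}

{\bf (a)} Take $\psi=\|\theta\|^{-2a}$. By homogeneity, $\Delta(0,\eta)$ for the prior $1+\psi$ is given by (\ref{linear}) with $\varepsilon=\eta^a$. Also $\E G_1/\E G_0=(1+c^2)^a\,\E D_m^a/\E D_k^a$, where
$$\E D_j^a=\frac{\Gamma(j/2+a)\,\Gamma(j)}{\Gamma(j/2)\,\Gamma(j+a)}\,.$$
The integral formula for differences of the digamma function gives
$$-\partial_j\log\E D_j^a=\int_0^\infty e^{-jt}\,\frac{(1-e^{-at})(e^{-t}-e^{-at})}{1-e^{-2t}}\,dt .$$
Here $a>1$. Use $1-e^{-y}\ge ye^{-y/2}$ on both factors of the numerator, and $1-e^{-2t}\le2t$ in the denominator. This yields
$$-\partial_j\log\E D_j^a\ge\frac{a(a-1)}{2(j+a+1/2)^2}>\frac{a(a-1)}{2(j+d/2)^2}\,.$$
Integrating from $k$ to $m$,
$$\frac1a\log\frac{\E D_k^a}{\E D_m^a}>\frac{d(d-4)}{(2k+d)(2k+3d)}\ge\log(1+c^2).$$
Hence $\E G_1<\E G_0$, as required.

{\bf (b)} Since $v>1/2$, we may fix $t\in(1,2v)$. Take $\psi(\theta)=\min\{1,(td/\|\theta\|^2)^a\}$. As $d\to\infty$, we have $\|Z\|^2/d\to1$ and $D_m\to1/2$ in probability. So $\E G_1\to0$, whereas $\liminf\E G_0\ge\Prob(D_k>1/t)>0$. Now apply (\ref{linear}). \qed

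\medskip
By (\ref{Delta}) and Lemma \ref{deriv}(b), $\Delta$ increases with $c$. There is therefore a critical value $c_*=c_*(d,k)$ such that the conclusion of Theorem \ref{main} holds for $c>c_*$ and fails for $c<c_*$. Theorems \ref{main} and \ref{counter} give the following.

\begin{corollary}
We have $c_*=0$ if and only if $d\in\{3,4\}$. For $d\ge5$, we have $c_*\le1$ and
$$\frac{d(d-4)}{4(k+d/2)(k+3d/2)}\ \le\ \log(1+c_*^2)\ \le\ \frac{d(d-4)}{4(k-1)(k+d-1)}\,,$$
the upper bound being for $k\ge2$. In particular, $c_*\sim\sqrt{d(d-4)}/(2k)$ as $k/d\to\infty$. Moreover, $c_*\to1$ as $d\to\infty$ with $k$ fixed.
\end{corollary}

\noindent The counterexamples are normal, so the same bounds hold for the critical value in the normal model alone. We have not determined $c_*$ exactly for fixed $d\ge5$ and $k$. Nor have we found Bayes improvements for all $k$ when $d\le2$.

\section*{References}
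\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}
\item Aitchison, J. (1975). Goodness of prediction fit. {\it Biometrika}, {\bf 62}, 547--554.
\item Armitage, D.H. and Gardiner, S.J. (2001). {\it Classical Potential Theory}. Springer.
\item Boisbunon, A. and Maruyama, Y. (2014). Inadmissibility of the best equivariant predictive density in the unknown variance case. {\it Biometrika}, {\bf 101}, 733--740.
\item Fourdrinier, D., Marchand, \'E. and Strawderman, W.E. (2018). On efficient prediction and predictive density estimation for spherically symmetric models. arXiv:1807.04711.
\item Fourdrinier, D., Strawderman, W.E. and Wells, M.T. (2018). {\it Shrinkage Estimation}. Springer.
\item George, E.I., Liang, F. and Xu, X. (2006). Improved minimax predictive densities under Kullback--Leibler loss. {\it Annals of Statistics}, {\bf 34}, 78--91.
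\item Kato, K. (2009). Improved prediction for a multivariate normal distribution with unknown mean and variance. {\it Annals of the Institute of Statistical Mathematics}, {\bf 61}, 531--542.
\item Komaki, F. (2001). A shrinkage predictive distribution for multivariate normal observables. {\it Biometrika}, {\bf 88}, 859--864.
\item Komaki, F. (2006). Shrinkage priors for Bayesian prediction. {\it Annals of Statistics}, {\bf 34}, 808--819.
\item Komaki, F. (2007). Bayesian prediction based on a class of shrinkage priors for location-scale models. {\it Annals of the Institute of Statistical Mathematics}, {\bf 59}, 135--146.
\item Li, X. and Komaki, F. (2026). Markov potential priors for prediction in Gamma models. arXiv:2611.19374.
\item Liang, F. and Barron, A. (2004). Exact minimax strategies for predictive density estimation, data compression, and model selection. {\it IEEE Transactions on Information Theory}, {\bf 50}, 2708--2726.
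\item Maruyama, Y. and Strawderman, W.E. (2012). Bayesian predictive densities for linear regression models under $\alpha$-divergence loss: some results and open problems. {\it IMS Collections}, {\bf 8}, 42--56.
\item Stein, C. (1964). Inadmissibility of the usual estimator for the variance of a normal distribution with unknown mean. {\it Annals of the Institute of Statistical Mathematics}, {\bf 16}, 155--160.
\end{list}

\end{document}
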